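\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\tow}{\mathbin{\Uparrow}}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ini}{in}

\title{On Stabilisation for Ideals Generated by a Polynomial Map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
An endomorphism $\sigma$ of a polynomial ring and an ideal $I_0$ determine an
ascending chain, whose $k$-th member is generated by
$I_0,\sigma(I_0),\ldots,\sigma^k(I_0)$. We study the \emph{length} of this
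chain: how many steps does it take to stabilise? Novikov and Yakovenko gave a
primitive recursive bound in 1999 for maps that preserve dimension. For
general maps, the available bounds were Ackermannian. We remove the
hypothesis. Over any field, the length is below a tower of exponentials of
height $r+1$, where $r$ is the dimension of $I_0$. Towers of height $r/2$
occur, even for chains whose members all have the same radical. We also prove
a tower bound that holds uniformly over all commutative rings.
\end{abstract}

\section{Introduction}

Hilbert's basis theorem is a standard way to prove that an algebraic
procedure halts. The procedure enlarges an ideal step by step, and must
eventually find nothing to add. The theorem does not say when this happens.
Even if the degrees of the new generators are controlled, an ascending chain
can have Ackermannian length~\cite{Sei71,Mor92}.

The chains that arise in practice are usually produced by repeating a single
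operation, and one may hope that they are shorter. Here the operation is
substitution. Let $P$ be a polynomial map from affine $n$-space to itself,
write $\sigma(f)=f\circ P$, and let $h$ be a polynomial. The chain
\[
(h)\subseteq(h,\sigma h)\subseteq(h,\sigma h,\sigma^2h)\subseteq\cdots
\]
stabilises at the first $\ell$ for which there is a polynomial identity
\begin{equation}\label{eq:CH}
\sigma^{\ell+1}h=c_0\,h+c_1\,\sigma h+\cdots+c_\ell\,\sigma^\ell h .
\end{equation}
If $P$ and $h$ are linear, the Cayley--Hamilton theorem gives $\ell<n$. We
ask what replaces this bound for polynomial maps.

Novikov and Yakovenko~\cite{NY99} studied such chains alongside those
generated by a vector field. They obtained a bound of tower type on the
assumption that $P$ \emph{preserves dimension}, that is, contracts no
subvariety to one of smaller dimension. The assumption is restrictive: it
fails for $(x,y)\mapsto(x+1,xy)$, the recurrence for the factorial. To our
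knowledge, no primitive recursive bound has been published without it.

We prove such a bound for every polynomial map and every initial ideal
(Theorem~\ref{thm:field}), and show that no elementary bound exists
(Theorem~\ref{thm:lower}). We then extend the upper bound from fields to all
commutative rings (Theorem~\ref{thm:rings}).

The method of~\cite{NY99} rests on the fact that, for their maps, the
dimension of the difference between consecutive members of the chain never
increases. For general maps it can increase. Two changes overcome this.
First, we measure the distance from the \emph{limit} of the chain, rather
than from its next member. Second, we measure it modulo the polynomials that
a fixed power of $\sigma$ sends into the chain, which discards whatever $P$
contracts. The resulting module is not known in advance, but it embeds in a
ring whose size we can bound. We then lower its dimension by pigeonhole
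arguments, one unit at a time and at a cost of one exponential per unit. This
accounting is used in~\cite{NY99}, and in the termination bound
of~\cite{BMOSW08}, where the units are channels.

It matters that the bounds concern ideals and not only their zero sets. An
identity~\eqref{eq:CH} remains valid in rings with nilpotent elements. For a
loop $x:=P(x)$ with integer coefficients, it shows that an equation $h=0$
that survives $\ell$ iterations in $w$-bit arithmetic survives for ever, with
$\ell$ independent of $w$. Over the reals, it bounds $\sigma^{\ell+1}h$ on a
compact set by a constant times $\max_{i\le\ell}|\sigma^ih|$. Neither
conclusion follows from the stabilisation of the zero sets.

\section{Chains of Polynomial Ideals: A Short Overview}

We recall the known bounds, which are collected in Figure~\ref{fig:summary}.

For \emph{arbitrary} chains over a field, with a given bound on the degrees
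at each step, Seidenberg~\cite{Sei71} showed that the length is effectively
bounded. Moreno Soc\'{\i}as~\cite{Mor92} showed that the optimal bound is not
primitive recursive when the number of variables varies.

Chains generated by \emph{several endomorphisms} underlie the zeroness
problem for polynomial automata. Benedikt, Duff, Sharad and
Worrell~\cite{BDSW17} proved that problem Ackermann-complete, so these chains
also admit no primitive recursive bound.

For chains generated by a \emph{derivation} in characteristic zero, Novikov
and Yakovenko~\cite{NY99} gave a bound that is doubly exponential in the
number of variables.

For a \emph{single endomorphism}, their tower bound needs the hypothesis on
dimension; see also the exposition in~\cite{Yak01}. To see what can go wrong,
take $I_0=(x(x-1),\,xy)$ in $\Q[x,y]$ and $P(x,y)=(x+1,0)$. The chain is
$I_0\subset(x)\subset(1)$: its first step removes a point, and its second
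removes a line. Clemente, Donten-Bury, Mazowiecki and
Pilipczuk~\cite{CDMP23} point out that only an Ackermannian bound is known
for zeroness of polynomial recursive sequences, a problem that this chain
decides. The effective difference Nullstellensatz of Ovchinnikov, Pogudin and
Scanlon~\cite{OPS20} has a bound of tower type and needs no hypothesis on
dimension. In our setting, however, it bounds the length only of chains that
end in the unit ideal.

\begin{figure}[ht]
\centering
\begin{tabular}{|l|c|c|}
\hline
\textbf{Chain generated by} & \textbf{Earlier bound} & \textbf{This paper}\\
\hline
arbitrary steps of controlled degree & Ackermannian & \\
several endomorphisms & Ackermannian & \\
one derivation & doubly exponential & \\
one dimension-preserving endomorphism & tower & \\
\hline
one endomorphism & Ackermannian & tower; not elementary\\
commuting endomorphisms & Ackermannian & tower; not elementary\\
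one endomorphism, over any ring & finite & tower; not elementary\\
\hline
\end{tabular}
\caption{Lengths of ascending chains. All rows but the last are over a field.}
\label{fig:summary}
\end{figure}

\section{Definitions}

All rings are commutative with identity. Let $R=A[x_1,\ldots,x_n]$, with
$n\ge1$. A \emph{system} over $A$ consists of an $A$-algebra endomorphism
$\sigma$ of $R$ and an ideal $I_0\subseteq R$. The degree of $\sigma$ is the
largest degree of the $\sigma(x_i)$. The system has \emph{degree at most
$\delta$} if $\sigma$ has degree at most $\delta$ and $I_0$ is generated by
polynomials of degree at most $\delta$. We always take $\delta\ge2$. The
\emph{dimension} of the system is the Krull dimension of $R/I_0$; we disregard
the trivial case $I_0=R$.

Let $I_k$ be the ideal generated by the sets $\sigma^j(I_0)$ with
$0\le j\le k$, and let $I_\infty=\bigcup_kI_k$. Then
\begin{equation}\label{eq:shift}
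I_{k+m}=I_m+\sigma^m(I_k)R\qquad(m\ge0,\ \ 0\le k\le\infty).
\end{equation}
The \emph{length} of the system is the least $\ell$ with $I_{\ell+1}=I_\ell$.
By~\eqref{eq:shift}, we then have $I_\ell=I_\infty$.

We write $b\tow k$ for a tower of $k$ copies of $b$, so that $b\tow0=1$ and
$b\tow(k+1)=b^{b\tow k}$. We write $\exp_k$ for the $k$-fold iterate of
$z\mapsto2^z$. A quantity is \emph{elementary} in some parameters if it is at
most $\exp_C$ of their sum, for an absolute constant $C$. All constants
hidden by $O(\cdot)$ are absolute. The zero module has dimension $-1$.

\section{Stabilisation is Non-Elementary}

We first show that a tower cannot be avoided. The construction uses the
yardstick technique of Stockmeyer and Meyer~\cite{SM73}: a clock of period $T$
drives a clock whose period is exponential in $T$. The new clock multiplies by
a root of unity, and uses the $T$ steps between two ticks to find out whether
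it has returned to $1$.

\begin{theorem}\label{thm:lower}
Let $K$ be an algebraically closed field and $k\ge1$. There is a system over
$K$ in $2k+1$ variables, of degree at most $5k+1$ and dimension $2k$, whose
length is at least $(2\tow k)-1$. All the ideals in its chain have the same
radical.
\end{theorem}

\begin{proof}
Choose $q\in\{2,3\}$ different from the characteristic of $K$. Put $T_0=1$ and
$T_i=T_{i-1}q^{T_{i-1}}$, so that $T_k\ge2\tow k$. Let $\lambda_i\in K$ be a
primitive root of unity of order $q^{T_{i-1}}$. Write
$[a]_u=1+u+\cdots+u^{a-1}$, and define
\[
G(u,v)=v\sum_{j<q}\bigl(1+(u-1)v\bigr)^j .
\]
This polynomial has degree at most $5$. Since $1+(u-1)[a]_u=u^a$, it satisfies
$G(u,[a]_u)=[qa]_u$.

We use variables $u_i,v_i$ for $1\le i\le k$. Put $b_0=1$ and
\begin{align*}
b_i&=q^{-T_{i-1}}\,b_{i-1}\,G(u_i,v_i),\\
\sigma(u_i)&=u_i\bigl(1+(\lambda_i-1)b_{i-1}\bigr),\\
\sigma(v_i)&=b_{i-1}+(1-b_{i-1})\,G(u_i,v_i).
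\end{align*}
These polynomials have degree at most $5i$. Follow the orbit that starts at
time $t=1$ from the point $u_i=\lambda_i$, $v_i=1$. We claim that the value of
$b_i$ at time $t$ is $1$ if $T_i$ divides $t$, and is $0$ otherwise.

The claim is clear for $i=0$. Assume it for $i-1$, and put $T=T_{i-1}$. At a
multiple of $T$, the map multiplies $u_i$ by $\lambda_i$ and resets $v_i$ to
$1$. At all other times it fixes $u_i$ and replaces $v_i$ by $G(u_i,v_i)$.
Hence at time $t=(j-1)T+s$, with $1\le s\le T$, we have $u_i=\lambda_i^j$ and
$v_i=[q^{s-1}]_{u_i}$. If $s<T$ then $b_i=0$. If $s=T$ then
\[
b_i=q^{-T}\sum_{l<q^T}\lambda_i^{jl},
\]
which is $1$ if $q^T$ divides $j$ and is $0$ otherwise. This proves the claim.

At the starting point, therefore, $\sigma^jb_k$ vanishes for $j<T_k-1$ and not
for $j=T_k-1$. So $\sigma^{T_k-1}b_k$ is not in the ideal generated by its
predecessors. Now add a variable $y$ with $\sigma(y)=y$, and take
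$I_0=(y^2,\,yb_k)$. Then $I_j=(y^2)+y\cdot(b_k,\ldots,\sigma^jb_k)$. Each $I_j$
has radical $(y)$. Comparing coefficients of $y$ gives
$I_{T_k-1}\neq I_{T_k-2}$.
\end{proof}

The constants $\lambda_i$ and $q^{-T_{i-1}}$ can be replaced by variables fixed
by $\sigma$. This gives the same lower bound over any field, with $4k+1$
variables and degree at most $6k+1$.

\section{Stabilisation is Primitive Recursive}

Our main theorem places no restriction on the map, the ideal or the
characteristic.

\begin{theorem}\label{thm:field}
A system over a field, in $n$ variables, of degree at most $\delta$ and of
dimension $r$, has length less than
\[
\beta\tow(r+1),\qquad\text{where }\ \beta=\delta^{\,2\cdot8^n}.
\]
\end{theorem}

The proof has three parts. We introduce a measure of size for modules, attach
to the chain a sequence of modules $M_m$, and show that their dimension drops
within a number of steps controlled by that measure.

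Let $M\neq0$ be a finitely generated $R$-module of dimension $e$. Put
\[
\mult(M)=\sum_{\dim R/\fp=e}\len M_\fp ,
\]
where $\fp$ ranges over prime ideals. Let $\mu(M)$ be the supremum of
$\mult(N)$ over the non-zero submodules $N\subseteq M$, and put $\mu(0)=0$.
This is a variant of the arithmetic degree~\cite{BM93}; it takes embedded
components into account. For a submodule $M'\subseteq M$, we have
\begin{equation}\label{eq:subadd}
\mu(M')\le\mu(M)\le\mu(M')+\mu(M/M').
\end{equation}
For the second inequality, apply additivity of length to the submodule
$N\cap M'$ of $N$.

We use Dub\'e's bound~\cite{Dub90}: over a field, an ideal in $N$ variables
generated in degree at most $\Delta\ge2$ has, for every monomial order, a
Gr\"obner basis of degree at most
$2(\Delta^2/2+\Delta)^{2^{N-1}}\le2\Delta^{2^N}$. The counting in the next
lemma is in the manner of~\cite{STV95}.

\begin{lemma}\label{lem:size}
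Let $R=K[x_1,\ldots,x_n]$ with $K$ a field, and let $\Delta\ge2$. If an ideal
$I$ is generated in degree at most $\Delta$, and an endomorphism $\tau$ has
degree at most $\Delta$, then $\mu(R/\tau^{-1}(I))\le\Delta^{8^n}$.
\end{lemma}

\begin{proof}
The ideal $J=\tau^{-1}(I)$ is obtained by eliminating $y_1,\ldots,y_n$ from the
ideal generated by $I(y)$ and the polynomials $x_i-\tau(x_i)(y)$. By Dub\'e's
bound, $J$ has a Gr\"obner basis of degree at most $B=2\Delta^{4^n}$ for a
degree-compatible order.

Let $J'\supsetneq J$ be an ideal, and put $e=\dim J'/J$. Let $H(t)$ be the
number of monomials of degree at most $t$ in $\ini(J')\setminus\ini(J)$. Then
$H$ is the Hilbert function of $J'/J$ for the degree filtration. By the
associativity formula for multiplicities, applied to the homogenisation of
$J'/J$, we have $H(t)\sim a\,t^e/e!$ with $a\ge\mult(J'/J)$.

Call two monomials equivalent if their exponents agree after truncation at
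$B$. There are $(B+1)^n$ classes, and $\ini(J)$ is a union of classes. Each
class consists of a fixed monomial times all monomials in some set $F$ of
variables. Suppose that a class outside $\ini(J)$ contains a member of
$\ini(J')$. All multiples of that member by monomials in $F$ then lie in
$\ini(J')\setminus\ini(J)$, so $|F|\le e$. It follows that
$H(t)\le(B+1)^n\binom{t+e}{e}$, and hence
\[
\mult(J'/J)\le(B+1)^n\le\Delta^{n(4^n+2)}\le\Delta^{8^n}.\qedhere
\]
\end{proof}

In the next two lemmas, the coefficient ring $A$ is either a field or $\Z/c$
with $c\ge2$. The second case is needed in Section~\ref{sec:rings}. Fix a
system, and for $m\ge0$ define
\[
J_m=\{f\in R:\sigma^m(f)\in I_{2m}\},\qquad
M_m=(I_\infty+J_m)/J_m .
\]
Let $\fa_m=\{a\in R: aI_\infty\subseteq J_m\}$ be the annihilator of $M_m$. We
have no bound on the generators of $M_m$. What we can use is that $M_m$ is a
submodule of $R/J_m$, and that $J_m$ is determined by the first $2m$ steps of
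the chain.

\begin{lemma}\label{lem:basic}
The following hold for every $m\ge0$.
\begin{enumerate}
\item[(a)] $I_m\subseteq J_m\subseteq J_{m+1}$, and hence
$\fa_m\subseteq\fa_{m+1}$.
\item[(b)] $\sigma^{-1}(\fa_m)\subseteq\fa_{m+1}$.
\item[(c)] If $M_m=0$, then the system has length at most $2m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from $\sigma(I_k)\subseteq I_{k+1}$.

For (b), let $\sigma(a)\in\fa_m$ and $f\in I_\infty$. Since
$\sigma(f)\in I_\infty$, we have $\sigma(af)\in J_m$. Thus
$\sigma^{m+1}(af)\in I_{2m}$, and so $af\in J_{m+1}$.

For (c), the hypothesis says that $\sigma^m(I_\infty)\subseteq I_{2m}$.
By~\eqref{eq:shift}, $I_\infty=I_m+\sigma^m(I_\infty)R\subseteq I_{2m}$.
\end{proof}

The next lemma is the core of the argument.

\begin{lemma}\label{lem:round}
Suppose that $M_m\neq0$, and let $\Lambda\ge\mu(R/J_m)$ be an integer. Then
$\dim M_{2m+\Lambda}<\dim M_m$.
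\end{lemma}

\begin{proof}
Put $e=\dim M_m$. For $j\ge m$, let $\cC_j$ be the set of primes
$\fp\supseteq\fa_j$ with $\dim R/\fp=e$. By Lemma~\ref{lem:basic}(a), we have
$\dim M_j\le e$, and the sets $\cC_j$ decrease. Moreover
$|\cC_m|\le\mult(M_m)\le\Lambda$. So there is a $j$ with $m\le j\le m+\Lambda$
and $\cC_j=\cC_{j+1}$. Call this set $\cC$.

Since $\cC_{2m+\Lambda}\subseteq\cC$, it suffices to show that no member of
$\cC$ contains $\fa_{2m+\Lambda}$. We may assume that $\cC$ is not empty. Let
$U$ be the multiplicative set of elements that lie in no member of $\cC$.

\medskip\noindent\emph{Step 1: $\sigma(U)\subseteq U$.}
Let $\fp\in\cC$, and let $\fq_1,\ldots,\fq_s$ be the minimal primes over
$\fa_j$. If $\sigma(f)$ lies in every $\fq_i$, then $\sigma(f^N)\in\fa_j$ for
some $N$. By Lemma~\ref{lem:basic}(b), $f^N\in\fa_{j+1}\subseteq\fp$. Hence
$\bigcap_i\sigma^{-1}(\fq_i)\subseteq\fp$, and so
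$\sigma^{-1}(\fq)\subseteq\fp$ for one of these primes $\fq$.

The map $\sigma$ embeds $R/\sigma^{-1}(\fq)$ in $R/\fq$. Both are finitely
generated domains over the same field, so their dimensions are transcendence
degrees. Therefore
\[
e=\dim R/\fp\le\dim R/\sigma^{-1}(\fq)\le\dim R/\fq\le e .
\]
It follows that $\fq\in\cC$ and $\sigma^{-1}(\fq)=\fp$. Thus every member of
the finite set $\cC$ is the preimage of a member of $\cC$, which forces
$\sigma^{-1}$ to permute $\cC$. In particular, if $\sigma(u)$ lies in a member
of $\cC$, then so does $u$.

\medskip\noindent\emph{Step 2: the chain pauses along $\cC$, modulo $J_m$.}
The modules $N_i=(I_i+J_m)/J_m$ form an increasing chain in $M_m$. Since
$\cC\subseteq\cC_m$, we have $\sum_{\fp\in\cC}\len(M_m)_\fp\le\Lambda$. So
there is an $i$ with $m\le i\le m+\Lambda$ such that
$(N_i)_\fp=(N_{i+1})_\fp$ for all $\fp\in\cC$. No member of $\cC$ then contains
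the annihilator of $N_{i+1}/N_i$. By prime avoidance, there is a $u\in U$ with
\begin{equation}\label{eq:pause}
u\,I_{i+1}\subseteq I_i+J_m .
\end{equation}

\noindent\emph{Step 3: the pause is permanent.}
Put $k=i+m$, so that $2m\le k\le2m+\Lambda$. Put $v=\sigma^m(u)$, which is in
$U$ by Step~1. Applying $\sigma^m$ to~\eqref{eq:pause} gives
\[
v\,\sigma^m(I_{i+1})\subseteq I_k+I_{2m}=I_k .
\]
By~\eqref{eq:shift}, $vI_{k+1}\subseteq I_k$. Applying $\sigma^l$ and
using~\eqref{eq:shift} again, we get
\[
\sigma^l(v)\,I_{k+l+1}\subseteq I_{k+l}\qquad\text{for all }l\ge0 .
\]
As $R$ is Noetherian, $I_\infty=I_{k+L}$ for some $L$. The product
$w=\prod_{l<L}\sigma^l(v)$ lies in $U$, and
$wI_\infty\subseteq I_k\subseteq J_{2m+\Lambda}$. So $\fa_{2m+\Lambda}$ meets
$U$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:field}]
Put $b=\delta^{8^n}$. The map $\sigma^m$ and the natural generators of $I_{2m}$
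have degree at most $\delta^{2m+1}$. Lemma~\ref{lem:size} therefore gives
$\mu(R/J_m)\le b^{2m+1}$. Define
\[
m_0=0,\qquad m_{i+1}=2m_i+b^{2m_i+1}.
\]
Since $J_0=I_0$, we have $\dim M_0\le r$. By Lemma~\ref{lem:round},
$\dim M_{m_i}\le r-i$ for $0\le i\le r+1$. So $M_{m_{r+1}}=0$, and the length
is at most $2m_{r+1}$ by Lemma~\ref{lem:basic}(c).

The numbers $z_i=2m_i+1$ satisfy $z_0=1$ and
\[
z_{i+1}=2z_i-1+2b^{z_i}\le4b^{z_i}\le\beta^{z_i}.
\]
Hence $2m_{r+1}<z_{r+1}\le\beta\tow(r+1)$.
\end{proof}

Because nilpotents are allowed, the theorem covers modules as well.

\begin{corollary}
Let $R=K[x_1,\ldots,x_n]$ with $K$ a field, and let all given polynomials have
degree at most $\delta$.
\begin{enumerate}
\item[(a)] Let $\varphi:R^s\to R^s$ be additive, with
$\varphi(fv)=\sigma(f)\varphi(v)$, and let $N\subseteq R^s$ be a submodule.
The chain of submodules $\sum_{j\le k}R\,\varphi^j(N)$ stabilises in fewer than
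$\gamma\tow(n+1)$ steps, where $\gamma=(\delta+1)^{2\cdot8^{n+s}}$.
\item[(b)] Let $\sigma_1,\ldots,\sigma_s$ be commuting endomorphisms, and let
$r=\dim R/I_0$. The least ideal that contains $I_0$ and is stable under every
$\sigma_i$ is generated by the sets
$\sigma_1^{k_1}\cdots\sigma_s^{k_s}(I_0)$ with all
$k_i\le\exp_{O(s(r+1))}(n+\delta)$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), regard the basis vectors $e_1,\ldots,e_s$ as new variables, and extend
$\sigma$ by $e_j\mapsto\varphi(e_j)$. Take the ideal generated by $N$ and all
products $e_ie_j$. This system has dimension $n$ and degree at most
$\delta+1$. Its ideals are the given submodules together with the products
$e_ie_j$.

For (b), close $I_0$ under $\sigma_1$, close the result under $\sigma_2$, and
so on. By commutativity, each stage preserves stability under the earlier
maps. The dimension never exceeds $r$, so by Theorem~\ref{thm:field} each stage
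adds $O(r+1)$ exponentials to the length and to the degrees.
\end{proof}

\section{Stabilisation over Arbitrary Rings}\label{sec:rings}

We now drop the assumption that the coefficients form a field.

\begin{theorem}\label{thm:rings}
Consider a system in $n$ variables of degree at most $\delta$.
\begin{enumerate}
\item[(a)] Over $\Z$, if the $\sigma(x_i)$ and the generators of $I_0$ have
coefficients of absolute value at most $H$, the length is at most
$\exp_{O(n)}(\delta+H)$.
\item[(b)] Over any commutative ring, Noetherian or not, the length is at most
$2\tow O(n(\delta+1)^n)$.
\end{enumerate}
\end{theorem}

We reduce (a) to Theorem~\ref{thm:field} over $\Q$ and Lemma~\ref{lem:round}
over a suitable $\Z/c$. We need two results of
Aschenbrenner~\cite[Theorems A and B]{Asc04}. Let
$f_0,\ldots,f_s\in\Z[x_1,\ldots,x_n]$ have degree at most $\Delta\ge1$ and
coefficients of absolute value at most $2^h$. Put
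$B=(2\Delta)^{2^{O(n\log(n+1))}}$.
\begin{enumerate}
\item[(A)] If $f_0\in(f_1,\ldots,f_s)$, then $f_0=\sum_{j\ge1}g_jf_j$ with
$\deg g_j\le B\,(h+1)^{2n+1}$.
\item[(B)] The module of syzygies of $f_0,\ldots,f_s$ is generated by vectors
whose entries have degree at most $B$, whatever the value of $h$.
\end{enumerate}
The following lemma takes the place of Lemma~\ref{lem:size}.

\begin{lemma}\label{lem:modc}
Let $R=\Z[x_1,\ldots,x_n]$, and let $I$ be an ideal that contains an integer
$c\ge2$ and is generated in degree at most $\Delta$. Let $\tau$ be an
endomorphism of degree at most $\Delta$. Then $\mu(R/\tau^{-1}(I))$ is
elementary in $n$, $\Delta$ and $c$.
\end{lemma}

\begin{proof}
Write $c=p_1\cdots p_s$ as a product of primes. Put $c_i=p_1\cdots p_i$ and
$L_i=\tau^{-1}(I+c_iR)$, so that $L_0=R$ and $L_s=\tau^{-1}(I)$.

Fix $i<s$, and suppose that $L_i$ is generated in degree at most $D$, where
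$D\ge\max(\Delta,c)$. Call a number \emph{small} if it is at most
$D^{2^{O(n\log(n+1))}}$. We show that $L_{i+1}$ is generated in small degree,
and that $\mu(L_i/L_{i+1})$ is small.

Choose generators $g_1,\ldots,g_k$ of $L_i$ of degree at most $D$, with
$k\le(D+1)^n$. Write $\tau(g_j)\equiv c_iu_j\pmod I$. Since $c\in I$, we may
first reduce all coefficients modulo $c$, and then (A) lets us choose $u_j$ of
small degree. Put $p=p_{i+1}$, and let $\fb$ be the image in $\F_p[x]$ of the
ideal $(I:c_i)$. By (B), $\fb$ is generated in small degree.

A combination $\sum_ja_jg_j$ lies in $L_{i+1}$ exactly when
$\sum_j\tau(a_j)u_j$ lies in $(I:c_i)+pR$. Hence
\[
L_i/L_{i+1}\cong\F_p[x]^k/E,\qquad
E=\Bigl\{a\in\F_p[x]^k:\sum_j\tau(a_j)u_j\in\fb\Bigr\}.
\]
We find $E$ by an elimination whose number of variables does not depend on
$k$. Let $Q\subseteq\F_p[x,y,v,z,w]$, where $y=(y_1,\ldots,y_n)$, be generated
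by
\[
v^k\,\fb(y),\qquad v^k\bigl(x_l-\tau(x_l)(y)\bigr),\qquad
z^jw^{k-j}-v^ku_j(y)
\]
for $1\le l\le n$ and $1\le j\le k$. Put $S=\F_p[x,z,w]$ and $Q'=Q\cap S$.
Grade these rings by the total degree in $v,z,w$. Every generator of $Q$ is
homogeneous of degree $k$. So $Q'$ is graded and vanishes in degrees below
$k$. Comparing coefficients shows that its component of degree $k$ is
\[
\Bigl\{\sum_{j=1}^ka_jz^jw^{k-j}:a\in E\Bigr\}.
\]

By Dub\'e's bound in $2n+3$ variables, $Q'$ is generated by polynomials of
small total degree. Their components of degree $k$ give generators of $E$.
Now $L_{i+1}$ is generated by the $pg_j$ and by the sums $\sum_ja_jg_j$, where
$a$ runs over lifts of these generators. It is therefore generated in small
degree.

Moreover, $\F_p[x]^k/E$ embeds in $S/(Q'+(z,w)^{k+1})$ as a submodule
annihilated by $z$ and $w$. Lemma~\ref{lem:size}, applied with the identity
endomorphism of $S$, shows that $\mu(L_i/L_{i+1})$ is small.

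We start with $D=\max(\Delta,c)$ and repeat this step $s\le\log_2c$ times. Each
repetition raises $D$ to the power $2^{O(n\log(n+1))}$, so all the bounds
remain elementary. Summing them by~\eqref{eq:subadd} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rings}]
(a) We may assume that $I_0\neq0$. Let $t$ be the length of the system over
$\Q$. By Theorem~\ref{thm:field}, $t\le\exp_{O(n)}(\delta)$. Put $I=I_t$ and
\[
I^{\mathrm{sat}}=\{f\in R: af\in I\text{ for some integer }a\neq0\}.
\]
Then $I_\infty\subseteq I^{\mathrm{sat}}$. The ideal $I$ has generators $f_j$
whose degrees and coefficients are elementary in $n,\delta,H,t$.

We first find an integer $c\ge2$, elementary in the same parameters, with
$cI^{\mathrm{sat}}\subseteq I$. Since $R$ is Noetherian,
$I^{\mathrm{sat}}=(I:a)$ for some integer $a\neq0$. Apply (B) to $a$ and the
$f_j$. It gives an elementary $B$, independent of $a$, such that
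$I^{\mathrm{sat}}$ has generators in the $\Q$-span of the polynomials
$x^\alpha f_j$ with $|\alpha|\le B$. Choose a basis of the span from among
these polynomials. Let $c$ be twice the absolute value of a non-zero maximal
minor of its coefficient matrix. Cramer's rule gives
$cI^{\mathrm{sat}}\subseteq I$, and Hadamard's inequality bounds $c$.

Let $t'$ be the length of the system over $\Z/c$, and put $k=\max(t,t')$. Any
$f\in I_\infty$ can be written as $g+cu$ with $g\in I_k$. Then
$cu\in I^{\mathrm{sat}}$, so $u\in I^{\mathrm{sat}}$, and so $cu\in I$. Hence
$f\in I_k$, and the length over $\Z$ is at most $k$.

It remains to bound $t'$. The ring $(\Z/c)[x]$ has dimension $n$. Apply
Lemma~\ref{lem:modc} to $I_{2m}+cR$ and $\sigma^m$. It shows that, for the
system over $\Z/c$, the size $\mu$ of the quotient by $J_m$ is elementary in
$n,\delta,m,c$. After at most $n+1$ applications of Lemma~\ref{lem:round}, we
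reach an $m\le\exp_{O(n)}(\delta+c)$ with $M_m=0$. So $t'\le2m$, which proves
(a).

(b) The chain of $I_0$ is the sum of the chains of its generators, so we may
take $I_0=(h)$. Replace each coefficient of $h$ and of the $\sigma(x_i)$ by a
new variable fixed by $\sigma$. The result is a system over $\Z$, of degree at
most $\delta+1$, with coefficients $0$ and $1$, in
$n'\le n+(n+1)(\delta+1)^n$ variables. By (a), it satisfies an
identity~\eqref{eq:CH} with $\ell\le2\tow O(n(\delta+1)^n)$. Substituting the
original coefficients for the new variables is a ring homomorphism that
commutes with $\sigma$. It carries this identity to the given system.
\end{proof}

Membership in an ideal with given generators is decidable in elementary time,
over $\Q$ by Dub\'e's bound and over $\Z$ by (A) and linear algebra. We
therefore obtain an algorithmic statement.

\begin{corollary}
Given a system over $\Z$ or $\Q$, one can compute generators of $I_\infty$, and
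decide membership in $I_\infty$, in time bounded by a tower of exponentials
whose height is linear in the size of the input.
\end{corollary}

The corollary extends to finitely presented commutative rings with an
endomorphism, by adding the defining relations to $I_0$.

\section{Conclusion}

The chain of ideals generated by iterating a polynomial map has primitive
recursive, but not elementary, length. This holds whether or not the map
preserves dimension, and over every commutative ring. The same is true over a
field for finitely many commuting maps, whereas non-commuting maps already
produce Ackermannian chains~\cite{BDSW17}.

Two quantitative questions remain. Over algebraically closed fields, we have
determined the height of the tower only up to a factor of two: it lies between
$r/2$ and $r+1$. Over general rings, the height in
Theorem~\ref{thm:rings}(b) depends on the degree, because the coefficients
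become variables. We do not know whether a height that depends only on the
number of variables suffices, as it does over fields.

\end{document}
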